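\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TN}{\widetilde{T}_N}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of joint estimation for spin glasses]{A short proof of joint parameter estimation\\ for spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

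\begin{abstract}
One configuration is drawn from a spin glass with known couplings, and both the inverse temperature and the external field are to be recovered from it. Chen, Sen and Wu proved that the maximum pseudolikelihood estimator is $\sqrt N$-consistent for this problem in the Sherrington--Kirkpatrick model and in diluted models whose average degree grows faster than $\log N$. Their proof uses operator norm estimates for sparse random matrices and small ball probabilities. We give a short, self-contained proof that uses neither. Integration by parts in a single spin bounds both the score from above and the Hessian from below. The argument applies to deterministic couplings, and it needs no growth condition on the degree.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $J$ be a real symmetric $N\times N$ matrix with zero diagonal. The Ising model with couplings $J$, inverse temperature $\beta>0$ and external field $h\in\bR$ is the probability measure
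\[
P_{\beta,h}(\sigma)=\frac{1}{Z_N(\beta,h)}\exp\Bigl(\frac\beta2\,\sigma\cdot J\sigma+h\,\sigma\cdot\one\Bigr),
\qquad \sigma\in\Sigma_N:=\{-1,+1\}^N.
\]
We consider the problem of estimating $(\beta,h)$ from one sample when $J$ is known. Since $Z_N$ is rarely computable, the usual choice is Besag's maximum pseudolikelihood estimator (MPLE)~\cite{Bes75}, which involves only the conditional laws of single spins.

For $h=0$, Chatterjee~\cite{Chat07} proved $\sqrt N$-consistency of the MPLE of $\beta$ in a class of models that includes the Sherrington--Kirkpatrick (SK) model, and he asked for a version with several parameters. Ghosal and Mukherjee~\cite{GM20} obtained one for nonnegative $J$ with bounded row sums. One of their sufficient conditions is that $\sum_{i,j}J_{ij}^2$ be of order $N$. The same sum governs the results of \cite{DDP19,DDDK21}, and there are recent analogues for Potts models~\cite{MMK26} and cubic interactions~\cite{MSW26}. These results on several parameters rely on bounded absolute row sums, whereas in the SK model those sums are of order $\sqrt N$.

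Joint consistency for spin glasses is due to Chen, Sen and Wu~\cite[Theorem 1.7]{CSW24}. Their proof has three parts. The operator norm of $J$ is bounded by means of a theorem of Bandeira and van Handel~\cite{BvH16} and a concentration inequality for convex functions. The Hessian of the pseudolikelihood is bounded below at all $2^N$ configurations by the small ball method of \cite{RV08,Ver14}, applied across a large cut of the graph. Finally, the MPLE is shown to exist by studying the pseudolikelihood at infinity, and its error is then estimated by a separate argument.

In this paper we prove their theorem without these tools. The main observation is that the randomness of the spins already makes the Hessian nondegenerate, so that no anti-concentration of the disorder is needed. This follows from the same elementary identity that controls the score.

\subsection{Notation}
Throughout, $\beta_0>0$ and $h_0\in\bR$ are the true parameters, $P:=P_{\beta_0,h_0}$, and $\tau$ is a sample from $P$. We write $\la F\ra$ for the expectation of $F(\tau)$, and reserve $\bP$ and $\bE$ for the disorder. The all-ones vector is $\one$, and $\|J\|$ is the operator norm. The letters $C,c$ denote positive constants that may change from line to line. They depend only on $\beta_0$, $h_0$ and the constants in the hypotheses of the statement at hand. We write $U_N=\Omega_p(1)$ if $\lim_{\eta\downarrow0}\limsup_N P(U_N<\eta)=0$.

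\subsection{Basic Setting of MPLE}
Let $\phi(y):=\tanh(\beta_0y+h_0)$. We use the following functions of $\sigma$, usually omitting the argument:
\[
m_i:=(J\sigma)_i,\qquad t_i:=\phi(m_i),\qquad \theta_i:=1-t_i^2=\sech^2(\beta_0m_i+h_0).
\]
None of them depends on $\sigma_i$. Given the other spins, $\tau_i$ has mean $t_i$ and variance $\theta_i$. The log-pseudolikelihood is
\[
L(\beta,h):=\sum_{i=1}^N\bigl(\sigma_i(\beta m_i+h)-\log(2\cosh(\beta m_i+h))\bigr).
\]
Its gradient at $(\beta_0,h_0)$ consists of the two scores
\[
S:=\sum_i(\sigma_i-t_i)m_i,\qquad Q:=\sum_i(\sigma_i-t_i),
\]
and its negative Hessian is
\[
H(\beta,h):=\sum_i\sech^2(\beta m_i+h)\begin{pmatrix}m_i^2&m_i\\ m_i&1\end{pmatrix}.
\]
In the notation of \cite{CSW24},
\begin{equation}\label{eq:det}
\det H(\beta_0,h_0)=\frac{N^2}{2}\TN,\qquad \TN:=\frac1{N^2}\sum_{i,j}\theta_i\theta_j(m_i-m_j)^2.
\end{equation}

We say that the MPLE exists if $L$, computed from $\tau$, has exactly one critical point $(\hat\beta,\hat h)\in\bR^2$. By concavity this point is the maximizer. Put $\Delta_N:=\|(\hat\beta-\beta_0,\hat h-h_0)\|_2$ if the MPLE exists, and $\Delta_N:=\infty$ otherwise. The MPLE is \emph{$\sqrt N$-consistent} if
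\[
\lim_{x\to\infty}\limsup_{N\to\infty}P(\sqrt N\Delta_N>x)=0.
\]
This includes existence with probability tending to one.

In place of a bound on $\|J\|$, we only require that for some constant $K>0$,
\begin{equation}\label{C1}\tag{C1}
\|J\sigma\|_2\le K\sqrt N\qquad\text{for all }\sigma\in\Sigma_N.
\end{equation}

\begin{thm}[Existence and consistency]\label{thm:mple}
Assume \eqref{C1}. For each $\eta>0$ there is a constant $C_\eta$, depending only on $\eta,K,\beta_0,h_0$, such that for all $x>0$,
\[
P(\sqrt N\Delta_N>x)\le P(\TN<\eta)+C_\eta\bigl(x^{-2}+N^{-1}\bigr).
\]
In particular, the MPLE is $\sqrt N$-consistent whenever $\TN(\tau)=\Omega_p(1)$.
\end{thm}

Since $\|J\|\le K$ implies \eqref{C1}, this contains \cite[Theorem 1.1]{CSW24}.

\subsection{Main Results}
Our second condition says that the squared couplings have mass of order $N$, and that this mass is not carried by a few vertices: for some constant $a\in(0,1)$,
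\begin{equation}\label{C2}\tag{C2}
\sum_{i\in I}\min\Bigl(1,\sum_{j\in I}J_{ij}^2\Bigr)\ge aN\qquad\text{for all }I\subseteq[N]\text{ with }|I|\ge(1-a)N.
\end{equation}
The following deterministic criterion is the new ingredient of the proof.

\begin{thm}[Positivity of the Hessian]\label{thm:hess}
Assume \eqref{C1} and \eqref{C2}. There are $c_0,C>0$, depending only on $K,a,\beta_0,h_0$, such that
\[
P(\TN<c_0)\le CN^{-1/2}.
\]
\end{thm}

We now turn to spin glasses. Let $\cG=([N],E)$ be a simple graph with at least one edge, with average degree $d$ and maximum degree $d_{\max}$. Given independent random variables $(g_{ij})_{i<j}$, set $g_{ji}=g_{ij}$ and
\begin{equation}\label{eq:J}
J_{ij}:=g_{ij}/\sqrt d\quad\text{if }\{i,j\}\in E,\qquad J_{ij}:=0\quad\text{otherwise}.
\end{equation}

\begin{ass}\label{ass:graph}
There is a constant $C_0$ such that $d_{\max}\le C_0d$.
\end{ass}

A centered random variable $g$ is called $\kappa^2$-subgaussian when $\bE e^{sg}\le e^{\kappa^2s^2/2}$ for every real $s$. The main theorem is as follows.

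\begin{thm}[Joint consistency for spin glasses]\label{thm:main}
Let $\beta_0>0$ and $h_0\in\bR$. Let $J$ be given by \eqref{eq:J}, where the $g_{ij}$ are $\kappa^2$-subgaussian with variance at least one, and let Assumption~\ref{ass:graph} hold. There are $C,c>0$, depending only on $\beta_0,h_0,\kappa,C_0$, such that with $\bP$-probability at least $1-2e^{-cN}$,
\[
P(\sqrt N\Delta_N>x)\le C\bigl(x^{-2}+N^{-1/2}\bigr)\qquad\text{for all }x>0.
\]
In particular, the MPLE is $\sqrt N$-consistent for almost every realization of the disorder.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.7]{CSW24}, which assumes in addition that $d\gg\log N$. In that paper the variances equal one, a normalization that enters through \cite[Theorem 1.5]{CSW24}. Some such condition is needed to exclude $J=0$. By rescaling $\beta$, any fixed positive lower bound on the variances would do.
\end{rem}

\begin{ex}
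Theorem~\ref{thm:main} applies to the SK model and, after conditioning on the graph, to its dilution on an Erd\H{o}s--R\'enyi graph with edge probability $p_N\gg(\log N)/N$. It also applies to graphs of bounded degree, such as the Edwards--Anderson model with Gaussian couplings on a lattice box, where $\|J\|$ is unbounded.
\end{ex}

\begin{ex}
Suppose that $J$ is deterministic, with $\|J\|\le K$ and $\sum_{i,j}J_{ij}^2\ge\alpha N$ for constants $K\ge1$ and $\alpha>0$. Each row has squared norm at most $K^2$, so the left side of \eqref{C2} is at least $K^{-2}\sum_{i,j\in I}J_{ij}^2\ge(\alpha K^{-2}-2a)N$. Thus \eqref{C2} holds with $a=\alpha/(3K^2)$, and the MPLE is $\sqrt N$-consistent. This extends the criterion of \cite{GM20} mentioned above to signed couplings with unbounded row sums.
\end{ex}

Chen, Sen and Wu also bound the Hessian uniformly in $\sigma$ under a third moment assumption. Our proof of Theorem~\ref{thm:main} does not use this bound. Since it is of independent interest, we include a short proof as a supplement. We state it under the degree conditions used in its original proof.

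\begin{thm}[{\cite[Theorem 1.5]{CSW24}}]\label{thm:unif}
Let $J$ be given by \eqref{eq:J}, with $\bE g_{ij}=0$, $\bE g_{ij}^2=1$ and $\bE|g_{ij}|^3\le B$. If Assumption~\ref{ass:graph} holds and $d\to\infty$, then there are $c,C>0$ such that $\bP(\min_\sigma\TN(\sigma)<c)\le Ce^{-N}$ for all large $N$.
\end{thm}

\subsection{Proof Sketches}
Let $\sigma^i$ be $\sigma$ with its $i$th spin flipped. For $F:\Sigma_N\to\bR$ put
\[
D_iF(\sigma):=\frac{\sigma_i}2\bigl(F(\sigma)-F(\sigma^i)\bigr).
\]
Neither $D_iF$ nor $F-\sigma_iD_iF$ depends on $\sigma_i$. Conditioning on the other spins therefore gives the integration by parts formula
\begin{equation}\label{eq:ibp}
\la(\tau_i-t_i)F\ra=\la\theta_iD_iF\ra.
\end{equation}
This is a form of Callen's identity~\cite{Cal63}, and it is the only property of $P$ that we use.

For Theorem~\ref{thm:mple}, formula \eqref{eq:ibp} shows that the scores are of order $\sqrt N$. The computation is essentially that of \cite[Lemma 1.2]{Chat07}. It becomes shorter, and needs only \eqref{C1}, once one notices that $y\phi(y)$ has bounded first and second derivatives. Existence and consistency then follow together from the classical local argument, going back to Cram\'er~\cite{Cra46}, of expanding $L$ near the true parameter. As in \cite{GM20,CSW24}, we bound the least eigenvalue of $H$ by the ratio of its determinant to its trace.

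For Theorem~\ref{thm:hess}, we must show that the vector $t=(t_i)$ is far from constant. Let $\bar t$ be the average of its coordinates and let $w=t-\bar t\one$. Taking $F=(Jw)_i$ in \eqref{eq:ibp} and summing over $i$ gives
\[
\la w\cdot J(\tau-t)\ra=\Bigl\la\sum_{i,j}\theta_iJ_{ij}D_it_j\Bigr\ra+O(\sqrt N).
\]
Since $\phi$ is increasing, every term $J_{ij}D_it_j$ is nonnegative, \emph{whatever the sign of $J_{ij}$}. By \eqref{C2}, the sum on the right is at least $cN$. The left side is at most $2K\sqrt N\la\|w\|_2\ra$, so $\|w\|_2$ is of order $\sqrt N$ on average. Inserting a cutoff into $F$ gives the same conclusion with high probability. For small couplings, $\sum_jJ_{ij}D_it_j$ is close to $\beta_0\sum_jJ_{ij}^2\theta_j$, which has the form of the Onsager reaction coefficient in the TAP equations~\cite{TAP77}.

For Theorem~\ref{thm:main}, it remains to check \eqref{C1} by a Chernoff bound and \eqref{C2} by counting edges.

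\subsection{Structure of the paper}
Sections~\ref{sec:mple}, \ref{sec:hess} and~\ref{sec:main} prove Theorems~\ref{thm:mple}, \ref{thm:hess} and~\ref{thm:main}. Together they form the whole proof of joint consistency. Section~\ref{sec:unif} is the supplement on the uniform bound.

\section{Proof of Theorem~\ref{thm:mple}}\label{sec:mple}

\subsection{Auxiliary Lemmas}
For $M>0$, let
\[
I_M:=\{i:|m_i|\le M\},\qquad s_M:=\sech^2(\beta_0M+|h_0|).
\]
Then $\theta_i\ge s_M$ for $i\in I_M$. Also, $0<\phi'\le\beta_0$ on $\bR$, and $\phi'\ge\beta_0s_M$ on $[-M,M]$.

\begin{lem}\label{lem:basic}
Under \eqref{C1}, for all $x\in\bR^N$, $\sigma\in\Sigma_N$ and $M>0$,
\[
\|Jx\|_2\le K\sqrt N\|x\|_\infty,\qquad \sum_{i,j}J_{ij}^2\le K^2N,\qquad |I_M^c|\le\frac{K^2N}{M^2}.
\]
\end{lem}

\begin{proof}
The convex function $\|Jx\|_2$ attains its maximum over $[-1,1]^N$ at a vertex, which gives the first bound. For the second, average $\|J\sigma\|_2^2\le K^2N$ uniformly over $\Sigma_N$. The third follows from $\sum_im_i^2\le K^2N$.
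\end{proof}

\begin{lem}\label{lem:score}
Under \eqref{C1}, $\la S^2+Q^2\ra\le CN$.
\end{lem}

\begin{proof}
Each score has the form
\[
W=\sum_j(\sigma_j-t_j)f(m_j)=\sum_j\sigma_jf(m_j)-\sum_j\psi(m_j),
\]
where $f(y)=y$ or $f(y)=1$, and $\psi:=f\phi$. Since $\beta_0>0$, the functions $\phi'$ and $\phi''$ decay exponentially. Hence $\psi'$, $\psi''$ and $\theta_if(m_i)$ are bounded by a constant. As $m_i$ does not depend on $\sigma_i$, formula \eqref{eq:ibp} with $F=f(m_i)W$ gives
\[
\la W^2\ra=\sum_i\la\theta_if(m_i)D_iW\ra\le C\Bigl\la\sum_i|D_iW|\Bigr\ra.
\]
Now $D_i\sum_j\sigma_jf(m_j)$ equals $2m_i$ or $1$. Moreover $m_j(\sigma^i)=m_j-2\sigma_iJ_{ij}$, so Taylor's theorem yields $|D_i\psi(m_j)-J_{ij}\psi'(m_j)|\le\|\psi''\|_\infty J_{ij}^2$. Writing $\psi'(m)$ for the vector $(\psi'(m_j))_j$, we obtain
\[
\sum_i|D_iW|\le N+2\|J\sigma\|_1+\|J\psi'(m)\|_1+\|\psi''\|_\infty\sum_{i,j}J_{ij}^2\le CN,
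\]
by Lemma~\ref{lem:basic} and the inequality $\|\cdot\|_1\le\sqrt N\|\cdot\|_2$.
\end{proof}

\subsection{Existence and Consistency of the MPLE}
Put $\xi_0=(\beta_0,h_0)$. For $(\beta,h)$ within distance $\beta_0/2$ of $\xi_0$, the second and third partial derivatives of $\log\cosh(\beta y+h)$ in $(\beta,h)$ are bounded in absolute value by $2(1+|y|)^3\sech^2(\beta y+h)\le C$, uniformly in $y\in\bR$. On this disc, therefore, $\Tr H$ and the third derivatives of $L$ are bounded by $CN$.

Suppose that $\TN\ge\eta$. By \eqref{eq:det}, the least eigenvalue of $H(\xi_0)$ is at least
\[
\det H(\xi_0)/\Tr H(\xi_0)\ge c\eta N.
\]
By Taylor's theorem there is $r_\eta\in(0,\beta_0/2]$, independent of $N$, such that whenever $\|v\|_2=r\le r_\eta$,
\[
L(\xi_0+v)-L(\xi_0)\le r\sqrt{S^2+Q^2}-\frac{c\eta}2Nr^2+CNr^3\le r\Bigl(\sqrt{S^2+Q^2}-\frac{c\eta}4Nr\Bigr).
\]
If the right side is negative, then the maximum of $L$ over the closed disc of radius $r$ about $\xi_0$ is attained in the interior, at a critical point. Since $\TN>0$, the $m_i$ are not all equal, so $H$ is positive definite on all of $\bR^2$ and there is no other critical point. Thus the MPLE exists and $\Delta_N<r$. By Markov's inequality and Lemma~\ref{lem:score},
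\[
P(\Delta_N>r)\le P(\TN<\eta)+\frac{C}{\eta^2Nr^2},\qquad 0<r\le r_\eta.
\]
Taking $r=\min(x/\sqrt N,r_\eta)$ proves the stated bound. For the last assertion, let $N\to\infty$, then $x\to\infty$, and then $\eta\downarrow0$.\qed

\section{Proof of Theorem~\ref{thm:hess}}\label{sec:hess}

We first bound from below the reaction terms
\[
b_i:=D_i(Jt)_i=\sum_jJ_{ij}D_it_j.
\]

\begin{lem}\label{lem:react}
Under \eqref{C1} and \eqref{C2}, there is a constant $c_1>0$ such that for every $\sigma$, all the $b_i$ are nonnegative and $\sum_i\theta_i\min(1,b_i)\ge c_1N$.
\end{lem}

\begin{proof}
For all $i$ and $j$,
\[
J_{ij}D_it_j=J_{ij}^2\int_0^1\phi'(m_j-2u\sigma_iJ_{ij})\,du\ge0.
\]
Take $M=K/\sqrt a$, so that $|I_M|\ge(1-a)N$ by Lemma~\ref{lem:basic}. For $j\in I_M$, restricting the integral to $u|J_{ij}|\le1$ gives $J_{ij}D_it_j\ge\beta_0s_{M+2}\min(1,J_{ij}^2)$. Hence
\[
\min(1,b_i)\ge\min(1,\beta_0s_{M+2})\,\min\Bigl(1,\sum_{j\in I_M}J_{ij}^2\Bigr).
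\]
Multiply by $\theta_i$, which is at least $s_M$ on $I_M$, sum over $i\in I_M$, and apply \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hess}]
Let $\eps:=\min(1,c_1/(4K))$, and define
\[
\bar t:=\frac1N\sum_it_i,\qquad w:=t-\bar t\one,\qquad R:=\frac{\|w\|_2}{\sqrt N},\qquad \chi:=(\eps-R)_+\in[0,1].
\]
Apply \eqref{eq:ibp} to $F=\chi\,(Jw)_i$ and sum over $i$. Since $J$ is symmetric,
\begin{equation}\label{eq:key}
\bigl\la\chi\,w\cdot J(\tau-t)\bigr\ra=\Bigl\la\sum_i\theta_iD_i\bigl(\chi\,(Jw)_i\bigr)\Bigr\ra.
\end{equation}
We have $\|w\|_2\le\eps\sqrt N$ wherever $\chi\ne0$, and $\|J(\tau-t)\|_2\le2K\sqrt N$ by Lemma~\ref{lem:basic}. So the left side of \eqref{eq:key} is at most $2K\eps N\la\chi\ra\le\frac12c_1N\la\chi\ra$.

For the right side, note that $|D_it_j|\le\beta_0|J_{ij}|$. Both $\bar t$ and $\chi$ are $N^{-1/2}$-Lipschitz functions of $t$ in the Euclidean norm, so
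\[
|D_i\bar t\,|,\ |D_i\chi|\le\delta_i:=\beta_0\Bigl(\frac1N\sum_jJ_{ij}^2\Bigr)^{1/2},\qquad\text{where}\quad\sum_i\delta_i^2\le\beta_0^2K^2.
\]
Since $b_i\ge0$, we have $\chi(\sigma^i)b_i\ge\chi(\sigma^i)\min(1,b_i)\ge\chi\min(1,b_i)-2\delta_i$. The product rule $D_i(\chi F)=\chi(\sigma^i)D_iF+FD_i\chi$ now gives
\begin{align*}
D_i\bigl(\chi\,(Jw)_i\bigr)&=\chi(\sigma^i)\bigl(b_i-(J\one)_iD_i\bar t\,\bigr)+(Jw)_iD_i\chi\\
&\ge\chi\min(1,b_i)-\delta_i\bigl(2+|(J\one)_i|+|(Jw)_i|\bigr).
\end{align*}
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:basic} and $\|w\|_\infty\le2$, the subtracted terms sum to at most $\beta_0K(2+3K)\sqrt N$. As $0\le\theta_i\le1$, Lemma~\ref{lem:react} shows that the right side of \eqref{eq:key} is at least $c_1N\la\chi\ra-C\sqrt N$. Comparing the two sides, we get $\la\chi\ra\le CN^{-1/2}$, and therefore
\begin{equation}\label{eq:R}
P(R\le\eps/2)\le\frac2\eps\la\chi\ra\le CN^{-1/2}.
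\end{equation}

It remains to pass from $R$ to $\TN$. Use $|t_i-t_j|\le\beta_0|m_i-m_j|$ when $i,j\in I_M$, and $|t_i-t_j|\le2$ for the other pairs, of which there are at most $2K^2N^2/M^2$. This gives, for every $M>0$,
\[
2R^2=\frac1{N^2}\sum_{i,j}(t_i-t_j)^2\le\frac{\beta_0^2}{s_M^2}\TN+\frac{8K^2}{M^2}.
\]
For $M=6K/\eps$ the last term is less than $\eps^2/4$. Hence $R>\eps/2$ implies $\TN\ge c_0:=\eps^2s_M^2/(4\beta_0^2)$, and \eqref{eq:R} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We show that each of \eqref{C1} and \eqref{C2} fails with $\bP$-probability at most $e^{-cN}$, for suitable $K$ and $a$ depending only on $\kappa$ and $C_0$. The stated bound then follows from Theorem~\ref{thm:hess} and Theorem~\ref{thm:mple} with $\eta=c_0$. The almost sure statement follows from the Borel--Cantelli lemma.

\subsection{Verification of (C1)}
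We use the standard Gaussian linearization of a squared norm, as in~\cite{HKZ12}. Fix $\sigma$. For $z\in\bR^N$,
\[
z\cdot J\sigma=\frac1{\sqrt d}\sum_{\{i,j\}\in E}g_{ij}(z_i\sigma_j+z_j\sigma_i),
\qquad
\frac1d\sum_{\{i,j\}\in E}(z_i\sigma_j+z_j\sigma_i)^2\le2C_0\|z\|_2^2.
\]
Let $z$ be a standard Gaussian vector independent of $J$, and let $\lambda=1/(2\kappa\sqrt{C_0})$. By subgaussianity,
\[
\bE\, e^{\lambda^2\|J\sigma\|_2^2/2}=\bE_z\bE\,e^{\lambda z\cdot J\sigma}\le\bE_z\,e^{\|z\|_2^2/4}=2^{N/2}.
\]
By Markov's inequality and a union bound over $\sigma$, condition \eqref{C1} with $K=2/\lambda$ fails with probability at most $2^{3N/2}e^{-2N}\le e^{-N/2}$.

\subsection{Verification of (C2)}
Call an edge \emph{strong} if $g_{ij}^2\ge1/2$. Integrating the subgaussian tail gives $\bE g_{ij}^4\le16\kappa^4$. By the Paley--Zygmund inequality, each edge is strong with probability at least $p:=1/(64\kappa^4)$. Put $a:=p/(8C_0)$, and note that
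\[
|E|=\frac{Nd}2\ge\frac{Nd_{\max}}{2C_0}\ge\frac N{2C_0}.
\]
By Hoeffding's inequality, outside an event of probability at most $e^{-p^2|E|/2}\le e^{-cN}$, there are at least $p|E|/2\ge2aNd_{\max}$ strong edges.

Suppose that this holds, and let $|I|\ge(1-a)N$. At most $aNd_{\max}$ edges meet $I^c$, so at least $aNd_{\max}$ strong edges lie inside $I$. Let $n_i$ be the number of these that contain $i$. Since $n_i\le d_{\max}$ and $d\le d_{\max}$,
\[
\sum_{i\in I}\min\Bigl(1,\sum_{j\in I}J_{ij}^2\Bigr)\ge\sum_{i\in I}\frac{n_i}{2d_{\max}}\ge aN.
\]
This is \eqref{C2}, and Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:unif}}\label{sec:unif}

In this supplement we keep the small ball strategy of \cite{CSW24}. There, a triangular splitting of $J$ serves to show that many local fields are bounded. We observe that the same splitting also supplies the independence needed for the small ball estimate, which removes the cut and the tensorization lemma.

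Let $T$ be the set of vertices $i$ with at least $d/4$ neighbors $j<i$. Counting each edge at its larger endpoint gives $Nd/2\le C_0d|T|+Nd/4$. Thus $|T|\ge4\rho N$, where $\rho:=1/(16C_0)\le1/16$. Put $q:=(4e)^{-1/\rho}$.

Fix $\sigma$ and write $m_i=m_i^-+m_i^+$, where $m_i^-:=\sum_{j<i}J_{ij}\sigma_j$. Each of the families $(m_i^-)_i$ and $(m_i^+)_i$ consists of independent centered variables of variance at most $C_0$. Take $M=2\sqrt{C_0/q}$. By Chebyshev's inequality, for either sign and every $U\subseteq[N]$,
\begin{equation}\label{eq:large}
\bP\bigl(|m_i^\pm|>M/2\text{ for all }i\in U\bigr)\le q^{|U|}.
\end{equation}

For $i\in T$, the variable $m_i^-$ is a sum of at least $d/4$ independent terms $\pm g_{ij}/\sqrt d$. By the Berry--Esseen theorem, it lies in any given interval $\Lambda$ of length $3\delta$ with probability at most $C(\delta+d^{-1/2})$. Fix $\delta>0$ so that this is at most $q$ for all large $N$. Now $m_i^-$ involves only edges whose larger endpoint is $i$, so it is independent of $(m_i^+,m_{i+1},\dots,m_N)$. Conditioning successively, we find for every $U\subseteq T$ that
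\begin{equation}\label{eq:small}
\bP\bigl(m_i\in\Lambda\text{ for all }i\in U\bigr)\le q^{|U|}.
\end{equation}

Fix finitely many intervals $\Lambda$ of length $3\delta$ such that each $[y-\delta,y+\delta]$ with $|y|\le M$ is contained in one of them. Take a union bound in \eqref{eq:large} and \eqref{eq:small} over both signs, these intervals, and the at most $4^N$ pairs $(\sigma,U)$ with $|U|\ge\rho N$. Outside an event of probability at most $C4^Nq^{\rho N}=Ce^{-N}$, every $\sigma$ has two properties. First, $|I_M^c|<2\rho N$. Second, for each $i\in I_M$, fewer than $\rho N$ indices $j\in T$ satisfy $|m_j-m_i|\le\delta$.

Hence $|I_M|\ge N/2$, and for each $i\in I_M$ there are at least $\rho N$ indices $j\in T\cap I_M$ with $|m_i-m_j|>\delta$. It follows that $\TN(\sigma)\ge\rho\delta^2s_M^2/2$ for every $\sigma$.\qed

\end{document}
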